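# Branes and the Holography of Hydrodynamic Shear: Stability of Generalised Planar Black Holes

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Planar AdS black holes with frame dragging at infinity are used to model shear in the Quark-Gluon Plasma. They have been thought to be unstable to brane pair-production at every non-zero shear. We show that this is not so, and we locate the brane instabilities which do occur. The negative action found previously belongs to a brane with free edges. For complete branes, of any shape and velocity, we prove a positive energy theorem in the generalised planar black holes of McInnes and Teo. Its hypothesis is necessary as well as sufficient when the hole has angular momentum and no charge. For charged holes, a small shear *raises* the critical charge, by an amount whose leading asymptotics we determine exactly. Finally, we prove positivity for a vacuum black hole with an arbitrary slowly varying velocity profile, including profiles with points of inflection.

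## 1. Holographic Shear and Its Stability

The plasma formed in a peripheral heavy-ion collision has a large velocity gradient transverse to the beam. One holographic model of this uses a planar black hole with conformal boundary

$$g_{\rm PC}=-dt^2-2v(x)\,dt\,dz+dx^2+dz^2 ,\tag{1}$$

where $v(x)$ is the velocity profile. The first examples were the black holes of Klemm, Moretti and Vanzo [2] and their charged ("QKMV$_0$") versions. McInnes and Teo [1] extended these to the "$\ell$QKMV$_0$" family, with mass, charge and angular momentum parameters $M^*,Q^*,a$ and a further length $\ell$.

The main physical conclusion of [1] concerns the Seiberg–Witten effect [3]. The action of a BPS brane was found to be unbounded below for all non-zero shear and all charges, and a time scale was estimated for the resulting instability. Similar conclusions appear in [4], where it is also argued that any realistic profile must share this fate. Later work treats the Lorentzian brane action as a consistency condition on holography [5].

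For Riemannian Einstein manifolds the question is settled: the brane action is non-negative when the boundary has non-negative Yamabe invariant [6]. Those arguments use positivity of the squared second fundamental form, which fails in the presence of Lorentzian frame dragging. Lorentzian brane potentials have been computed in other backgrounds [7], for symmetric branes.

Here we work in Lorentzian signature and allow all branes. We call a black hole *brane-stable* if every brane has positive energy, in the sense of Section 2. Our results are as follows.

* For any profile and any charge, shear produces no runaway towards the boundary (Theorem 1).
* The $\ell$QKMV$_0$ black hole, with horizon radius $r_{\rm H}$ and AdS scale $L$, is brane-stable if
$$\ell^4+a^2L^2+4\pi Q^{*2}L^2\le r_{\rm H}^4 .\tag{2}$$
For $Q^*=0$, $a\ne0$, the converse holds too. With charge, small shear increases the known static threshold [8, 5], and we find the leading increase (Theorem 2).
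* Every slowly varying profile is realised by a brane-stable vacuum black hole (Theorem 3). This includes the profiles with a point of inflection, which the exact solutions of [1] cannot describe.

The first two results contradict the instability claim of [1, 4]; Section 4.3 identifies the cause of the disagreement. We use the same probe as those works: a neutral BPS brane, coupled only to the metric and the volume form. We set $L=1$ unless it is displayed.

## 2. The Energy of a Brane

Our spacetimes have Killing vectors $\partial_t,\partial_z$ and a non-degenerate horizon generated by $\xi=\partial_t+\Omega\,\partial_z$. The slices $t=$ constant are spacelike and end on the bifurcation surface, where $\xi=0$.

At a given time, a brane is specified by a compact region $\mathcal U$ in a slice, with piecewise smooth boundary, and a velocity $u$. The brane itself is the part $S$ of $\partial\mathcal U$ not lying on the horizon, and $u$ is a future unit timelike normal to $S$. This covers bubbles, branes emerging from the horizon, and brane–antibrane pairs. The action is the tension times $-(\text{area}-3\,\text{volume})$. In units of the tension, its Noether energy is

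$$E=\int_S -g(\xi,u)\,dA-3\int_{\mathcal U} i_\xi{\rm vol}.\tag{3}$$

This is the energy which governs nucleation. A pair created from the vacuum has $E=0$, and emission of a brane changes the horizon entropy by $-E/T$.

Suppose that $\mathcal U$ is a cylinder in the $z$ direction over a region $\mathcal D$ in the two-dimensional space of Killing orbits, and that $u$ is normal to the slice. Let $-W^2$ be the determinant of the $(t,z)$ block of the metric. The energy per unit length is then

$$E_1=\int_{\partial\mathcal D}W\,ds-3\int_{\mathcal D}W\,dA .\tag{4}$$

If $E_1<0$, a long finite piece with end caps has $E<0$.

Our tool is a calibration inequality, of the kind familiar for supersymmetric branes [9] and, in Riemannian form, from [6]. No supersymmetry is needed.

**Lemma.** *Let $\xi$ be timelike outside the horizon. Let $X$ be a vector field of bounded norm, orthogonal to $\xi$ and commuting with it. Write $\xi^\perp$ for the part of $\xi$ normal to $S$. Then*

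$$E\ \ge\ \int_S(1-|X|)\,|\xi^\perp|\,dA+\int_{\mathcal U}({\rm div}X-3)\,i_\xi{\rm vol}.\tag{5}$$

*In particular, if $|X|<1$ and ${\rm div}X\ge3$, the black hole is brane-stable.*

*Proof.* The two-form $\omega=i_Xi_\xi{\rm vol}$ satisfies $d\omega=({\rm div}X)\,i_\xi{\rm vol}$. Let $e_1,e_2$ be an orthonormal frame of $S$, and let $\pi$ project orthogonally to $\xi$. The Gram matrix of the $\pi e_i$ is $\delta_{ij}+g(\xi,e_i)g(\xi,e_j)/|\xi|^2$, so $|\xi|\,|\pi e_1\wedge\pi e_2|=|\xi^\perp|$. Hence $|\omega(e_1,e_2)|\le|X||\xi^\perp|$. Also $-g(\xi,u)\ge|\xi^\perp|$, by the reversed Cauchy–Schwarz inequality. Stokes' theorem now gives (5). There is no contribution from the horizon, because $\xi$ vanishes there. ∎

Each $X$ used below is independent of $t,z$ and orthogonal to both Killing vectors, so the algebraic hypotheses hold automatically.

## 3. The Boundary Geometry

Large branes are controlled by the scalar curvature at infinity [3]. That of (1) can be negative, but its sign depends on the conformal frame. Put

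$$v=\tan\theta,\qquad N=\sqrt{1+v^2},\qquad dy=dx/\sqrt N .$$

Then

$$\hat g\equiv g_{\rm PC}/N=dy^2-\cos\theta\,dt^2-2\sin\theta\,dt\,dz+\cos\theta\,dz^2 .$$

The $(t,z)$ block $G$ has constant determinant, so

$$R(\hat g)=-\tfrac14{\rm tr}\,(G^{-1}\partial_yG)^2=\tfrac12\,(\partial_y\theta)^2\ \ge0 .\tag{6}$$

Thus *every* profile gives a boundary conformal to one of non-negative scalar curvature.

Near infinity, an Einstein or Einstein–Maxwell bulk has the Fefferman–Graham form [10]

$$g=\varrho^{-2}\big(d\varrho^2+\hat g-\varrho^2P+\varrho^3g_{(3)}+O(\varrho^4)\big),\qquad {\rm tr}P=\tfrac14R(\hat g),\quad{\rm tr}\,g_{(3)}=0 .\tag{7}$$

**Theorem 1.** *Suppose that the bulk has the expansion (7) and that $\xi$ is timelike outside the horizon. Fix a region of the orbit space which has compact closure once the conformal boundary is attached, such as a strip of bounded $x$. There is a constant $C$ such that every brane over this region, of length $\Lambda$ in the $z$ direction, has $E\ge-C\Lambda$.*

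*Proof.* The unit vector $n=-\varrho\,\partial_\varrho$ has ${\rm div}\,n=3+\tfrac14\varrho^2R(\hat g)+O(\varrho^4)$. By (6), ${\rm div}\,n-3\ge-C\varrho^4$. Let $X$ be $n$ times a cutoff which equals 1 near infinity and takes values in $[0,1]$. The first term in (5) is non-negative. The measure $i_\xi{\rm vol}$ grows as $\varrho^{-4}d\varrho$, so the second term is bounded below by a multiple of $\Lambda$. ∎

To decide the sign of $E$, we need the interior.

## 4. Branes in the $\ell$QKMV$_0$ Geometry

By a scaling of coordinates and parameters we may set $r_{\rm H}=1$. The metric of [1] is then

$$g=-\frac{\Delta_r}{\rho^2}(dt+v\,dz)^2+\frac{\Delta_\psi}{\rho^2}\big(a\,dt-(r^2+\ell^2)dz\big)^2+\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\psi^2}{\Delta_\psi}\Big),\tag{8}$$

with $\psi\in\mathbb R$ and

$$p=\ell+a\psi,\qquad v=\psi(a\psi+2\ell),\qquad \rho^2=r^2+p^2,\qquad\Delta_\psi=1+v^2=N^2,$$

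$$\Delta_r=(r-1)\big(r^3+r^2+(1+2\ell^2)r-K\big).$$

Here $W^2=\Delta_r\Delta_\psi$, $\sqrt{-\det g}=\rho^2$ and $dx=d\psi/N$. With units restored, the relevant dimensionless parameters are

$$\delta=\frac{\sqrt{\ell^4+a^2L^2}}{r_{\rm H}^2},\qquad K=\delta^2+\frac{4\pi Q^{*2}L^2}{r_{\rm H}^4},\qquad h=\sqrt{2\Big(\delta-\frac{\ell^2}{r_{\rm H}^2}\Big)} .$$

Positive temperature means $K<3+2\ell^2$, and (2) means $K\le1$. We shall use the identities

$$av=p^2-\ell^2,\qquad a^2\Delta_\psi=p^4-2\ell^2p^2+\delta^2=(p^2-\delta)^2+h^2p^2 .\tag{9}$$

**Theorem 2.**

*(i) If $K\le1$, the black hole is brane-stable.*

*(ii) If $a\neq0$ and $\delta>1$, then $E$ is unbounded below. Hence an uncharged hole with $a\ne0$ is brane-stable if and only if (2) holds.*

*(iii) Suppose $a\ne0$ and $\ell^2\le|a|L$, as required by causality in [1]. Given $\eta>0$, the following holds for all sufficiently small $\delta$. The hole is brane-stable if $K-1\le(2-\eta)h\ln(1/h)$, and it has branes of negative energy if $K-1\ge(2+\eta)h\ln(1/h)$.*

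Without shear the threshold is $K=1$ [8, 5]. Since $\delta^2\ll h$, part (iii) says that small shear increases the critical charge.

### 4.1 The Horizon Generator

Here $\Omega=a/(1+\ell^2)$, and

$$(1+\ell^2)^2\rho^2\,g(\xi,\xi)=-\Delta_r(1+p^2)^2+(r^2-1)^2a^2\Delta_\psi .\tag{10}$$

For $r>1$,

$$\Delta_r-(r^2-1)^2=(r-1)\big(2(1+\ell^2)r+1-K\big)>0 .$$

If $\delta\le1$, then (9) gives $a^2\Delta_\psi\le(1+p^2)^2$. So $\xi$ is timelike throughout the exterior, and both the Lemma and Theorem 1 apply.

If $a\ne0$ and $\delta>1$, then $\xi$ is spacelike at $p=0$ for large $r$. Take a small sphere $S$ there, with outward normal $\nu$ in the slice, and let $\nu_0$ be the future normal to the slice. On an open part of $S$ we have $g(\xi,\nu)>-g(\xi,\nu_0)$. Choose $u=\cosh\beta\,\nu_0+\sinh\beta\,\nu$, with $\beta\ge0$ supported in that part. Scaling $\beta$ up sends $E\to-\infty$.

This proves (ii). The mechanism is superradiance, and $\delta\le1$ is the planar counterpart of the Hawking–Reall bound [11].

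### 4.2 A Calibration

Define

$$X=\rho^{-2}\big(A\,\partial_r+pv\,\partial_\psi\big),\qquad A=r^3-1+\ell^2(r-1).\tag{11}$$

Since $\partial_rA=3r^2+\ell^2$ and $\partial_\psi(pv)=3p^2-\ell^2$, we have ${\rm div}X=3$ exactly. The norm separates:

$$\rho^2(1-|X|^2)=\frac{F}{\Delta_r}+\frac{p^2}{\Delta_\psi},\tag{12}$$

where

$$F\equiv r^2\Delta_r-A^2=(r-1)\big[(1-K)r^2+(1-\ell^4)r+(1+\ell^2)^2\big].\tag{13}$$

If $K\le1$, then $\ell^4\le\delta^2\le1$, so $F>0$ for $r>1$. The Lemma proves (i).

### 4.3 The Origin of the Negative Action

The action in [1] is that of a surface $r=$ constant lying between $p=\pm s$, where $s^2=\ell^2+|a|$ and $a<0$. Up to a positive factor it is

$$\mathcal S(r)=\int\Big(\rho\sqrt{\Delta_r}-3\int_1^r\rho^2dr\Big)d\psi=\int\big(\rho\sqrt{\Delta_r}-A\big)\,d\psi-2s\,(r-1).\tag{14}$$

At large $r$ its slope is $-\tfrac13s(5-\ell^2/|a|)$, in agreement with [1]. But when $K\le1$ the last integral is positive, because $\rho^2\Delta_r-A^2=F+p^2\Delta_r$. The whole negative contribution is the term $-2s(r-1)$, which is the flux of $X$ through the sides of the strip.

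In the Euclidean geometry, the limits of integration are the poles of a sphere, where $\Delta_\psi$ vanishes and the brane closes up. In the Lorentzian geometry $\Delta_\psi=2$ at those limits. *The continued brane therefore has two free edges.*

Such a brane violates charge conservation, and its action is not gauge invariant. Adding $d(\lambda(r,\psi)\,dt\wedge dz)$ to the three-form potential changes (14) by the difference of $\lambda$ at the two edges, an arbitrary function of $r$.

If we complete the brane by joining its edges to the horizon, we add $2\sqrt2\int_1^r\rho\,dr$. This grows as $r^2$ and overwhelms the negative term. By (i), no other completion has negative energy either.

### 4.4 The Critical Charge: Lower Bound

Assume the hypotheses of (iii), and put $\kappa=K-1>0$. We deform (11) by a function $w(r)$, with $w(1)=0$ and $0\le w'\le h$:

$$X=\rho^{-2}\Big[(A-w)\,\partial_r+\Big(pv+\frac{p\,w'}{a}\Big)\partial_\psi\Big].$$

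The divergence is still 3, and now

$$\rho^2(1-|X|^2)=\frac{F+2Aw-w^2}{\Delta_r}+\frac{p^2\,(a^2-2av\,w'-w'^2)}{a^2\Delta_\psi}.$$

By (9), $p^2/(a^2\Delta_\psi)\le h^{-2}$. Also $p^2av/(a^2\Delta_\psi)=(v^2+\ell^2v/a)/(1+v^2)\le3/2$. Therefore

$$\rho^2(1-|X|^2)\ \ge\ \frac{F+2Aw-w^2}{\Delta_r}-3w'-\frac{w'^2}{h^2}.\tag{15}$$

Fix $0<\eta<1$, suppose $\kappa\le2(1-\eta)^3h\ln(1/h)$, and let $R=h^{\eta-1}$. Choose $w$ smooth, with

$$0\le w'\le\frac{(1-\eta)h}{r+1},$$

with equality on the right for $r\le R$, and with $w'=0$ for $r\ge2R$.

For $r\le2R$, both $\kappa r$ and $hr$ tend to zero uniformly as $\delta\to0$. The bracket in (13) is then at least $(1-o(1))(r+1)$, while $\Delta_r\le(r-1)(r+1)^3$. Moreover $2Aw\ge w^2$. The right side of (15) is thus at least

$$\frac{1-o(1)-(1-\eta)^2}{(r+1)^2}>0 .$$

For $r\ge2R$, $w$ is constant, and $w\ge(1-\eta)h\ln\frac{R+1}2\ge\kappa/2$ when $\delta$ is small. Hence

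$$\frac{F+2Aw-w^2}{r-1}>(2w-\kappa)r^2+2w-\frac{w^2}{r-1}\ge0 .$$

So $|X|<1$ everywhere. Since $\eta$ is arbitrary, the first half of (iii) follows.

### 4.5 The Critical Charge: Upper Bound

Consider the strip $|p|\le\sqrt\delta$, whose half-width in $\psi$ is $\psi_0=\sqrt\delta/|a|$. Measure $x$ from its centre, so that its edges are at $x=\pm x_0$, with $x_0\le\psi_0$. Since $\ell^2\le|a|$, we have $\delta\le\sqrt2|a|$, and on the strip

$$|v|\le1,\qquad 1\le N\le\sqrt2,\qquad |dN/dx|=2|pv|\le2\sqrt\delta .$$

By (9), the value of $N$ at the edges is $N_0=h\psi_0$.

Let $\mathcal D$ be the region $1\le r\le1+x_0-|x|$. Its brane ends on the horizon, so it has no free edges. In (4), the energy per unit $\psi$ is

$$\rho\sqrt{\Delta_r+1}-(r^3-1)-3p^2(r-1).$$

Using $2\rho\sqrt{\Delta_r+1}\le r\rho^2+(\Delta_r+1)/r$, this is at most

$$-\frac\kappa2+\frac{K+1}{2r}+\ell^2(r-1)+p^2\Big(3-\frac{5r}2\Big).$$

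We integrate term by term, taking $\delta\le1$.

* For the second term, use $d\psi=N\,dx$ and $N\le N_0+2\sqrt\delta\,(x_0-|x|)$, and note that $2\sqrt\delta\,x_0\le2\sqrt2<3$.
* The third term contributes at most $\ell^2\psi_0^2\le\sqrt2$.
* The fourth is positive only for $r<6/5$, and contributes at most $\sqrt2\,\delta/10$.

Altogether,

$$E_1\le-\kappa\psi_0+(K+1)\big[N_0\ln(1+\psi_0)+3\big]+2 .\tag{16}$$

Since $1/h\le\psi_0\le\sqrt2/h$, this gives

$$E_1/\psi_0\le-\kappa+(2+\kappa)\,h\,\big(\ln(1/h)+C\big),$$

with $C$ an absolute constant. For small $\delta$ the right side is negative whenever $\kappa\ge(2+\eta)h\ln(1/h)$. This completes the proof of Theorem 2. ∎

The number $h=N_0/\psi_0$ is the ratio of perimeter to area for this strip, measured in the spatial metric $dx^2+N^2dz^2$ seen by boundary observers at rest. By (9), no other symmetric strip has a smaller ratio. Shear curves this spatial geometry, so that a patch of brane must pay for its perimeter however wide it is.

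## 5. General Velocity Profiles

A realistic profile has a point of inflection, as in $v=\tfrac12V\big(1+\tanh((x-x_i)/d)\big)$. The next result covers this profile whenever $Td$ is large.

**Theorem 3.** *There is an $\varepsilon_0>0$ with the following property. Let $v$ be smooth on $\mathbb R$, with $|v|\le1$ and*

$$\varepsilon\equiv\max_{1\le j\le4}T^{-j}\sup|v^{(j)}|\le\varepsilon_0 .$$

*Then there is a brane-stable planar black hole with ${\rm Ric}=-3g$, conformal boundary (1), temperature $T$ and horizon generator $\partial_t$.*

### 5.1 The Geometry

Rescale so that $T=3/4\pi$. Put $m=r^{-3}$ and $f=r^2(1-m)$, and let $g_0$ be the Lorentzian metric with orthonormal coframe

$$e^0=\sqrt f\,(dt+v\,dz),\qquad e^1=dr/\sqrt f,\qquad e^2=r\,dx,\qquad e^3=rN\,dz .\tag{17}$$

Appendix A constructs an Einstein metric $g$ with the required horizon and boundary. It is independent of $t,z$ and invariant under $(t,z)\to(-t,-z)$. The frame components of $g-g_0$, and their first derivatives along the frame, are $O(\varepsilon r^{-7/4})$, uniformly in $x$. In particular $\partial_t$ is timelike for $r>1$, and the slices are spacelike.

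Let $\phi=\tfrac12\ln W$ and $Y=\nabla\phi$. Let $J$ be the trace-free part of $G^{-1}dG$, where $G$ is now the $(t,z)$ block of $g$. In terms of the connection $D$ on the two-dimensional orbit space, two of the Einstein equations are

$$D^2\phi+2|Y|^2=3,\qquad \Big[2D_iD_j\phi+2\phi_i\phi_j+\tfrac14{\rm tr}(J_iJ_j)\Big]_{\text{trace-free}}=0 .\tag{18}$$

The first says that ${\rm div}\,Y=3$ in spacetime. From (17),

$$d\phi=\big(Y_0+O(\varepsilon r^{-7/4})\big)e^1+O(\varepsilon/r)\,e^2,\qquad Y_0=\frac{1-m/4}{\sqrt{1-m}}\ge1 .\tag{19}$$

### 5.2 An Estimate at Large Radius

The margin available to a calibration is of order $r^{-3}$, which is smaller than the errors in (19). The Einstein equations make up the difference. We claim that, for small $\varepsilon$,

$$Z\equiv|Y|^2-1\le\tfrac35\,m\qquad(r\ge2).\tag{20}$$

Let $n=Y/|Y|$, and let $s$ be a unit vector orthogonal to $n$ in the orbit space. Along the flow of $Y$ we have $dZ/d\phi=2D_nD_n\phi$. So (18) gives

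$$\frac{d}{d\phi}\big(e^{3\phi}Z\big)=\tfrac18\,e^{3\phi}\big({\rm tr}J_s^2-{\rm tr}J_n^2\big).\tag{21}$$

In the frame $e^0,e^3$, for $r\ge2$,

$$J=\begin{pmatrix}\alpha&\beta\\-\beta&-\alpha\end{pmatrix}+O(\varepsilon r^{-7/4}),\qquad\alpha=\tfrac12\,d\ln(1-m)-\frac{v\,dv}{N^2},\qquad\beta=\sqrt{1-m}\,\frac{dv}N .$$

By (19), $n$ and $s$ have components $O(\varepsilon/r)$ in the $x$ and $r$ directions respectively. Hence $\beta(n)=O(\varepsilon^2r^{-2})$. The diagonal entries contribute a square to ${\rm tr}J_n^2$, so

$${\rm tr}J_n^2\ge-C\varepsilon^2r^{-7/2}.$$

Next, $\alpha(s)=-v\beta(s)/(N\sqrt{1-m})+O(\varepsilon r^{-4})$, and $v^2/(N^2(1-m))\le4/7$. Therefore

$${\rm tr}J_s^2\le-\tfrac67\beta(s)^2+C\varepsilon r^{-7/4}|\beta(s)|+C\varepsilon^2r^{-7/2}\le C'\varepsilon^2r^{-7/2}.$$

The favourable sign of the first term is the bulk counterpart of (6).

Now $e^{3\phi}=N^{3/2}r^3(1-m)^{3/4}(1+O(\varepsilon))$, and $d\phi$ is comparable to $d\ln r$ along the flow. The right side of (21) is at most $C\varepsilon^2r^{-1/2}$, so its integral is at most $C\varepsilon^2$.

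Every point with $r\ge2$ lies on a flow line starting at $r=2$, where $Z=\tfrac{65}{112}m+O(\varepsilon)$. Along that line $dx/d\ln r=O(\varepsilon r^{-2})$, so $N$ changes by a factor $1+O(\varepsilon)$. It follows that $Z\le(\tfrac{65}{112}+C\varepsilon)m$, which proves (20).

### 5.3 The Calibration

Set

$$X=(1-\chi)\,Y,\qquad\chi(m)=\frac{3m(1+\sqrt m)}{2(4-m)} .$$

Then $3m/8\le\chi\le1$, and $m(1-m/4)\chi'-\chi=\tfrac3{16}m^{3/2}$. By (19), the derivative of $m$ along $Y$ is $-3m(1-m/4)(1+O(\varepsilon r^{-7/4}))$. Hence, for small $\varepsilon$,

$${\rm div}X=3+\tfrac9{16}r^{-9/2}+O(\varepsilon r^{-19/4})\ge3 .$$

For $r\le2$ we use

$$(1-\chi)Y_0=\frac{1-\frac58m-\frac38m^{3/2}}{\sqrt{1-m}}\le\sqrt{1-m}\,\big(1+\tfrac38m\big)\le e^{-m/8}.$$

This gives $|X|\le e^{-1/64}(1+C\varepsilon)<1$. For $r\ge2$, (20) gives

$$|X|^2\le(1-\tfrac38m)^2(1+\tfrac35m)<1 .$$

The Lemma now proves Theorem 3. ∎

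## 6. Temperature and Chemical Potential

We return to the $\ell$QKMV$_0$ geometry and restore units. Put $\lambda=\ell^2/r_{\rm H}^2$, $\sigma=(\ell^2+|a|L)/r_{\rm H}^2$ and $q=\sqrt{K-\delta^2}$. The dictionary of [1] reads

$$T=\frac{r_{\rm H}}{4\pi L^2}\,\frac{3+2\lambda-K}{1+\lambda},\qquad\mu=\frac{q\,r_{\rm H}}{2\pi^{3/2}L^2(1+\sigma)} .\tag{22}$$

Theorem 2(iii) then places the onset of instability at

$$\frac\mu T=\frac1{\sqrt\pi}\Big[1+(2+o(1))\,h\ln\frac1h\Big].$$

We can also settle each of the eighteen cases for which a time scale is tabulated in [1]. There $L=11.35$ fm, $|a|=15$ fm and $\ell^2=0.4|a|L$, while $T\in\{0.5,1,2\}$ and $\mu\in\{0,1,\dots,5\}$ in fm$^{-1}$. The first equation in (22) gives $r_{\rm H}>269$ fm, so $\delta,\lambda,\sigma<0.004$.

In four cases $T\ge2\mu$. If $K>1$, then (22) would give $T/\mu<1.8$. So $K\le1$, and *these four black holes are brane-stable*. They are exactly the entries with a tabulated time of about 16 fm/c.

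In the other fourteen cases $T\le\mu$, and (22) forces $K>3/2$. The second equation in (22) gives $r_{\rm H}>825$ fm, so $\psi_0\ge\delta^{-1/2}>60$. Since $K+1\le5\kappa$, (16) yields

$$\frac{E_1}{\kappa\psi_0}\le-1+\frac{5\big(\sqrt2\ln61+3\big)+4}{60}<0 .$$

These black holes do have branes of negative energy. The cause is their charge: at the same $T$ and $\mu$, the static hole is unstable too.

## 7. Conclusion

In the probe model used to study holographic shear, there is no universal shear-induced brane instability. For the generalised planar black holes, instability at zero charge begins exactly at the superradiant threshold. The instability at large chemical potential is real, but a small shear postpones it. Brane stability also extends to slowly varying profiles with points of inflection.

These statements have limits.

* They concern the energy of neutral probes. They do not address metric perturbations, or branes carrying momentum in the internal space, which can nucleate in charged backgrounds [7].
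* As in [1], $v$ is a frame-dragging velocity. The thermal state is in equilibrium along $\xi$ (compare [12]), so Theorem 3 does not exclude Kelvin–Helmholtz instability in a non-equilibrium flow.
* Theorem 3 is for zero charge, and its boundary is in general not conformally flat.
* At finite shear we have bounded the critical charge, but have not computed it exactly.

## APPENDIX A: Construction of the Black Hole

We use the complex-metric method of Chruściel, Delay and Klinger [13], which builds on [14]. They treat small perturbations of a static boundary with compact sections. Section 5 needs estimates uniform on the plane, with $v$ itself not small, so we give the argument.

**Setting.** Put $\tau=it$, with period $4\pi/3$. The metric

$$b=f\,d\tau^2+dr^2/f+r^2(dx^2+dz^2)$$

is smooth, complete and Einstein on $\mathbb R^4$. Its sectional curvatures are $-1+m$ on the $\tau r$ and $xz$ planes, and $-1-m/2$ on the other coordinate planes. Being simply connected and non-positively curved, it has infinite injectivity radius, so Schauder estimates hold uniformly on unit balls.

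Fix a Hölder exponent $\gamma\in(0,1)$. Let $\mathcal B_j$ consist of the complex symmetric tensors $k$ for which $r^{7/4}k$ is bounded in $C^{j,\gamma}$, which are independent of $\tau,z$ and invariant under $(\tau,z)\to(-\tau,-z)$, and for which $\tau\to-\tau$ acts as complex conjugation. The only off-diagonal components are then $k_{rx}$, which is real, and $k_{\tau z}$, which is imaginary.

**The linear operator.** Let $\mathcal L=-\Delta-2\mathring R$, where $(\mathring Rk)_{ij}=R_{iljn}k^{ln}$. We show that $\mathcal L:\mathcal B_3\to\mathcal B_1$ is invertible. We may treat real and imaginary parts separately. On pure traces $\mathcal L$ acts as $-\Delta+6$.

Write the diagonal of a trace-free $k$, in the orthonormal frame $(\tau,r,x,z)$, as

$$\tfrac12c_0(1,1,-1,-1)+\tfrac12c_1(-1,1,1,-1)+\tfrac12c_2(-1,1,-1,1).$$

The three terms are eigenvectors of $\mathring R$, with eigenvalues $1+2m$, $1-m$ and $1-m$. The off-diagonal part $k_{\rm off}$ has eigenvalue $1+m/2$. Independence of $z$ gives

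$$|\nabla_zk|^2\ge2(1-m)(k_{rr}-k_{zz})^2=2(1-m)(c_0+c_1)^2 .$$

Thus

$$2\langle\mathring Rk,k\rangle-|\nabla_zk|^2\le(2+m)|k_{\rm off}|^2+6mc_0^2-4(1-m)c_0c_1+(2-2m)c_2^2\le U|k|^2,$$

where $U=2+2m+2m^2$. The last step uses $U-6m=2(1-m)^2$ and $U\ge2$. Kato's inequality in the $r,x$ directions now gives, wherever $k\ne0$,

$$\Delta|k|\ge-|\mathcal Lk|-U|k| .$$

Since $\Delta r^{-c}=[c(c-3)-c^2m]\,r^{-c}$, the function $\varphi=r^{-7/4}(1+m/10)$ satisfies

$$r^{7/4}(-\Delta-U)\varphi=\tfrac3{16}+\tfrac1{32}m+\tfrac9{160}m^2-\tfrac15m^3\ge\tfrac3{40}.$$

Consequently $\omega=|k|/\varphi$ obeys

$$\Delta\omega+2\nabla\ln\varphi\cdot\nabla\omega\ge\tfrac3{44}\,\omega-|\mathcal Lk|/\varphi .$$

On a complete manifold of bounded curvature, a bounded $C^2$ function has a maximising sequence along which its gradient tends to zero and the upper limit of its Laplacian is non-positive [15]. Applying this to $\omega^2$ gives

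$$\sup|k|/\varphi\le\tfrac{44}3\sup|\mathcal Lk|/\varphi .$$

The same barrier controls the trace. Schauder estimates then give $\|k\|_3\le C\|\mathcal Lk\|_1$.

For surjectivity, make $z$ periodic and solve Dirichlet problems on an exhaustion by compact invariant domains. On invariant tensors these problems have index zero, and the ordinary maximum principle gives the same bound. So they are solvable, and a subsequence converges to the required solution.

**The nonlinear equation.** Let $\Phi$ be the bundle map which sends $\partial_z\mapsto N\partial_z+iv\,\partial_\tau$ and fixes the other coordinate directions. It is smooth at $r=1$, and $\Phi^*b$ is the continuation of $g_0$. For $g=\Phi^*(b+k)$, define

$$\mathcal N(k)=(\Phi^*)^{-1}\big[{\rm Ric}(g)+3g-\tfrac12\pounds_\Xi g\big],\qquad\Xi^l=g^{ij}\big(\Gamma^l_{ij}(g)-\Gamma^l_{ij}(g_0)\big).$$

With $B=v'/N$, the Kaluza–Klein formulae give, in the Lorentzian frame (17),

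$${\rm Ric}(g_0)+3g_0=\frac{fB^2}{2r^4}\,e^0e^0+\Big(\frac{fB^2}{2r^4}-\frac{N''}{Nr^2}\Big)(e^2e^2+e^3e^3)+\frac{\sqrt f\,B'}{2r^3}(e^0e^3+e^3e^0).$$

After continuation this is smooth at $r=1$ and of size $O(\varepsilon r^{-2})$. Hence $\|\mathcal N(0)\|_1\le C\varepsilon$.

If $v$ is constant, $\Phi$ is a constant linear substitution in $(\tau,z)$. It then commutes with all covariant operations on tensors independent of $\tau,z$, and $D\mathcal N(0)=\tfrac12\mathcal L$. In general, on a unit ball centred at $x=x_*$, we may factor out the constant map $\Phi(x_*)$. What remains is

$$\Phi(x)\Phi(x_*)^{-1}={\rm Id}+\Big[\Big(\frac N{N_*}-1\Big)\partial_z+i\,\frac{v-v_*}{N_*}\,\partial_\tau\Big]\otimes dz ,$$

which differs from the identity by $O(\varepsilon)$ in $C^{3,\gamma}$. Therefore

$$\|D\mathcal N(k)-\tfrac12\mathcal L\|\le C(\varepsilon+\|k\|_3).$$

For small $\varepsilon$, the map $k\mapsto k-2\mathcal L^{-1}\mathcal N(k)$ is a contraction on a ball of radius $O(\varepsilon)$ in $\mathcal B_3$. Its fixed point solves $\mathcal N(k)=0$, and is smooth by elliptic regularity.

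**Removing the gauge term.** The Bianchi identity gives $\Delta_g\Xi+{\rm Ric}(\Xi)=0$. By the same factorisation, the bounded field $\Xi'=\Phi\Xi$ satisfies

$$\|(\Delta_b-3)\Xi'\|_{C^{0,\gamma}}\le C\varepsilon\|\Xi'\|_{C^{2,\gamma}} .$$

The maximum principle and Schauder estimates bound $\|\Xi'\|_{C^{2,\gamma}}$ by a fixed multiple of the left side. So $\Xi=0$ for small $\varepsilon$, and $g$ is Einstein.

Substituting $\tau=it$ gives a real Lorentzian Einstein metric, because only $g_{\tau z}$ is imaginary. Smoothness and rotational invariance at $r=1$ give a regular horizon of surface gravity $3/2$, as in [13]. The bound $\|k\|_3\le C\varepsilon$ gives the conformal boundary (1) and the estimates used in Section 5.
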